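\documentclass[11pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dF}{\overline d_F}

\title[Sumsets and Cartesian squares in difference sets]{The density of sumsets and Cartesian squares\\ in difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Rodr\'iguez-Mart\'in proved that the difference set of a set of density $\alpha$ contains a sumset $B+B$, or in two dimensions a Cartesian square $B\times B$, with $B$ of density at least $\alpha^2$. They left open whether this value is optimal. For Cartesian squares we show that it is optimal in every countably infinite abelian group $G$. For sumsets we show that the best exponent is $2$ if $2G$ is infinite, and $1$ otherwise. In the integers, the best density $\beta(\alpha)$ for sumsets satisfies
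\[
 \alpha^2 \,<\, \beta(\alpha) \,\le\, C\alpha^2\log^6(2/\alpha)
\]
for all $\alpha<1/2$, while $\beta(1/2)=1/4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If a set $A$ of integers has positive density, then $A-A$ is highly structured. F{\o}lner \cite{Fol54} showed that it contains a Bohr set up to an error of density zero, and K\v{r}\'i\v{z} \cite{Kri87} showed that the error cannot be removed. In 1985, Bergelson \cite{Ber85} found large structured sets that are contained in $A-A$ with no error at all: there is a set $B$ of positive upper density such that $B+B\subseteq A-A$. He deduced this from the fact that the difference set of a dense subset of $\Z^2$ contains a Cartesian square $B\times B$. Bergelson and Ruzsa \cite{BRu09} later proved that the analogous statement for Cartesian cubes in $\Z^3$ is false.

In this paper we ask how large $B$ can be taken. Let $G$ be a countably infinite abelian group. Given a F{\o}lner sequence $F=(F_N)$ in $G$ and a set $B\subseteq G$, write
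\[
 \dF(B) \> := \> \limsup_{N\to\infty}\frac{|B\cap F_N|}{|F_N|},
 \qquad d^*(B) \> := \> \sup_F \dF(B).
\]
For $0<\alpha\le1$ we set
\begin{align*}
 \beta_G(\alpha) \> &:= \> \inf_{A,F}\,\sup\{\dF(B): B+B\subseteq A-A\},\\
 \gamma_G(\alpha) \> &:= \> \inf_{A,F}\,\sup\{\dF(B): B\times B\subseteq A-A\}.
\end{align*}
Here $F$ ranges over the F{\o}lner sequences in $G$. The set $A$ ranges over the subsets of $G$ in the first line, and of $G\times G$ in the second, with $d^*(A)\ge\alpha$. Both functions are nondecreasing. Both are equal to $1$ for $\alpha>1/2$, because then $A-A$ is the whole group.

Bergelson and Rodr\'iguez-Mart\'in \cite{BRM26} recently extended Bergelson's theorems to this setting, and proved that
\begin{equation}\label{eq:BRM}
 \gamma_G(\alpha) \> \ge \> \alpha^2,\qquad \beta_G(\alpha) \> \ge \> \alpha^2 .
\end{equation}
A subgroup of finite index only gives an upper bound that is linear in $\alpha$, and they leave the optimality of the value $\alpha^2$ open \cite[Section~1]{BRM26}. We consider the problem for both inequalities.

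\begin{question}\label{q:A}
Are the bounds in \eqref{eq:BRM} best possible?
\end{question}

For Cartesian squares, the answer is positive in every group.

\begin{theorem}[Cartesian squares]\label{thm:squares}
Let $G$ be a countably infinite abelian group. If $G$ has infinite exponent, then $\gamma_G(\alpha)=\alpha^2$ for every $\alpha<1/2$. If $G$ has finite exponent, then there is a prime $p$ such that $\gamma_G(\alpha)=\alpha^2$ whenever $\alpha=p^{-n}$ with $n\ge1$.
\end{theorem}

Sumsets are more delicate. If $A$ is symmetric then $B=A$ is admissible, so the usual examples, such as subgroups and Bohr sets, are far from the bound in \eqref{eq:BRM}. It turns out that the answer depends on the subgroup $2G=\{2g:g\in G\}$. Since $G$ is infinite, exactly one of the following three cases occurs.

\begin{theorem}[Sumsets]\label{thm:sumsets}
Let $G$ be a countably infinite abelian group, and let $0<\alpha\le1$.
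\begin{enumerate}
\item[(i)] If $2G$ is finite, then $\alpha/|2G|\le\beta_G(\alpha)\le2\alpha$.
\item[(ii)] If $2G$ and $G/2G$ are both infinite, then $\beta_G(\alpha)\ll_G\alpha^2$.
\item[(iii)] If $G/2G$ is finite, then $\beta_G(\alpha)\ll_G\alpha^2\log^6(2/\alpha)$.
\end{enumerate}
In particular, the exponent $2$ is optimal for sumsets if and only if $2G$ is infinite.
\end{theorem}

In case (ii) we construct a difference set that meets $2G$ in a thin set. The sums $b+b$ then cost one factor of $\alpha$, and the remaining sums cost another. Case (iii) includes the integers. There we use a random subset of a Sidon set, together with an anti-Ramsey argument.

Our last result shows that, in case (iii), the value $\alpha^2$ itself can be improved at all small densities.

\begin{theorem}[Beyond the square]\label{thm:improve}
If $r=|G:2G|$ is finite, then
\[
 \beta_G(\alpha) \> \ge \> \alpha^2\,\frac{1+\alpha}{1+r\alpha^2},
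\]
so $\beta_G(\alpha)>\alpha^2$ for every $\alpha<1/r$. If $G=\Z^d$, then $\beta_G(\alpha)=\alpha^2$ at $\alpha=1/r=2^{-d}$. In particular, $\beta_\Z(\alpha)=\alpha^2$ if and only if $\alpha\in\{1/2,1\}$.
\end{theorem}

Table~\ref{tab:results} summarizes these results. We do not determine whether the ratio $\beta_G(\alpha)/\alpha^2$ stays bounded in case (iii).

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & $B\times B$ & $B+B$ \\
\hline
$2G$ finite & $\alpha^2$ is optimal & order $\alpha$ \\
\hline
$2G$ and $G/2G$ infinite & $\alpha^2$ is optimal & order $\alpha^2$ \\
\hline
$G/2G$ finite & $\alpha^2$ is optimal & $\alpha^{2-o(1)}$, and larger than $\alpha^2$ \\
\hline
\end{tabular}
\vspace{0.2cm}
\caption{The answer to Question~\ref{q:A} as $\alpha\to0$.}
\label{tab:results}
\end{table}

Section~\ref{sec:prelim} collects some standard tools, and Section~\ref{sec:squares} contains the proof of Theorem~\ref{thm:squares}. The upper bounds in Theorem~\ref{thm:sumsets} are proved in Sections~\ref{sec:even} and~\ref{sec:sidon}. Section~\ref{sec:lower} deals with the lower bounds, including Theorem~\ref{thm:improve}.

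\vspace{0.2cm}\noindent
{\bfseries Notation.} We write $\T=\mathbb R/\Z$, and $\|\theta\|$ for the distance from $\theta\in\T$ to $0$. The Haar probability measure of a compact group is denoted by $\lambda$. The notation $f\ll g$ means $f\le Cg$ for a constant $C$ that depends only on the subscripts, if any.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact quotients}

All our examples are pulled back from compact groups, by means of the following form of Weyl's criterion.

\begin{lemma}[Density transfer]\label{lem:transfer}
Let $\pi\colon G\to K$ be a homomorphism with dense image, where $K$ is a compact metrizable abelian group. If $U\subseteq K$ is open and $C\subseteq K$ is closed, then
\[
 d^*(\pi^{-1}U) \> \ge \> \lambda(U),\qquad d^*(\pi^{-1}C) \> \le \> \lambda(C).
\]
\end{lemma}

\begin{proof}
A nontrivial character of $K$ pulls back to a nontrivial character of $G$, and the averages of the latter along any F{\o}lner sequence $(F_N)$ tend to $0$. Hence the images of the uniform measures on the sets $F_N$ converge weakly to $\lambda$. Both inequalities follow from the portmanteau theorem.
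\end{proof}

If $G$ has finite exponent, then by Pr\"ufer's theorem it is a direct sum of cyclic groups of prime power order, and only finitely many orders occur. In this case we take $K$ to be finite. Otherwise we use a torus.

\begin{lemma}\label{lem:torus}
If $G$ has infinite exponent, then there is a homomorphism $(\chi_1,\chi_2)\colon G\to\T^2$ with dense image.
\end{lemma}

\begin{proof}
Let $\widehat G=\mathrm{Hom}(G,\T)$. The image of $(\chi_1,\chi_2)\in\widehat G^2$ is dense unless $a\chi_1+b\chi_2=0$ for some nonzero $(a,b)\in\Z^2$. Fix such a pair $(a,b)$, and let $d=\gcd(a,b)$. The solutions form the kernel of a continuous homomorphism from $\widehat G^2$ onto $d\widehat G$. This image is isomorphic to the dual of $dG$, which is infinite because $G$ has infinite exponent. So the kernel has Haar measure zero, and countably many such kernels cannot cover $\widehat G^2$.
\end{proof}

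\subsection{Sets of returns}

For the lower bounds we use Furstenberg's correspondence principle. Given a measure preserving action $(T_g)_{g\in G}$ on a probability space $(X,\mu)$ and a measurable set $Y\subseteq X$, put
\begin{equation}\label{eq:c}
 c(g) \> := \> \mu(Y\cap T_gY),\qquad R \> := \> \{g\in G:c(g)>0\}.
\end{equation}
Note that $c(-g)=c(g)$, so $R$ is symmetric.

\begin{lemma}[Correspondence principle]\label{lem:corr}
If $A\subseteq G$ and $d^*(A)\ge\alpha$, then there are an action and a set $Y$ as above with $\mu(Y)=\alpha$ and $R\subseteq A-A$.
\end{lemma}

This is stated in \cite[Section~1]{BRM26} with $\mu(Y)=d^*(A)$. To obtain measure exactly $\alpha$, take the product with the trivial action on $[0,1]$, and multiply $Y$ by a suitable interval.

Fix a F{\o}lner sequence $F$, and write $M_g\,\psi(g)=\lim_N|F_N|^{-1}\sum_{g\in F_N}\psi(g)$ whenever the limit exists.

\begin{lemma}\label{lem:means}
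Let $\mu(Y)=\alpha$, and let $\phi\colon[0,1]\to[0,\infty)$ be continuous. Then $M_g\,\phi(c(g))$ and $M_g\,\phi(c(2g))$ exist, and $M_g\,c(2g)\ge\alpha^2$. If $r=|G:2G|$ is finite, then
\[
 M_g\,\phi(c(2g)) \> \le \> r\,M_g\,\phi(c(g)).
\]
\end{lemma}

\begin{proof}
Let $\psi(g)=\langle U_gv,v\rangle$, where $U$ is a unitary representation of $G$. By the mean ergodic theorem $M_g\,\psi(g)$ exists. Applied to the representation $g\mapsto U_{2g}$, the same theorem gives $M_g\,\psi(2g)=\|Pv\|^2$, where $P$ is the orthogonal projection onto the vectors fixed by $2G$. For $\psi=c$ these vectors include the constant functions, so $M_g\,c(2g)\ge\alpha^2$.

Suppose that $r$ is finite. Then $P=\sum_\varepsilon P_\varepsilon$, where $\varepsilon$ ranges over the $r$ homomorphisms $G\to\{\pm1\}$ and $P_\varepsilon$ is the projection onto the $\varepsilon$-eigenspace. We also have $M_g\,\varepsilon(g)\psi(g)=\|P_\varepsilon v\|^2$ and $\sum_\varepsilon\varepsilon=r\mathbf 1_{2G}$. Therefore
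\begin{equation}\label{eq:double}
 M_g\,\psi(2g) \> = \> r\,M_g\,\mathbf 1_{2G}(g)\psi(g).
\end{equation}

Every power $c^k$ is a function $\psi$ of the above form, as we see by taking tensor powers. By linearity and the Weierstrass approximation theorem, the existence of the means and the identity \eqref{eq:double} extend to $\psi=\phi\circ c$. The last claim follows because $\phi\ge0$.
\end{proof}

\section{Cartesian squares}\label{sec:squares}

We compare the two coordinates through independent homomorphisms. A single condition on $A$ then imposes two independent conditions on $B$. We use Raikov's inequality \cite{Rai39}: if $C_1,C_2\subseteq\T$ are nonempty and closed, then
\[
 \lambda(C_1-C_2) \> \ge \> \min\{1,\lambda(C_1)+\lambda(C_2)\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
By \eqref{eq:BRM} we only need the upper bounds. Suppose first that $G$ has infinite exponent, let $\chi_1,\chi_2$ be as in Lemma~\ref{lem:torus}, and set
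\[
 A \> = \> \{(x,y)\in G\times G:\chi_1(x)-\chi_2(y)\in(0,\alpha)\}.
\]
Lemma~\ref{lem:transfer}, applied to $G\times G$, gives $d^*(A)\ge\alpha$. Let $B$ be nonempty with $B\times B\subseteq A-A$, and let $C_i$ be the closure of $\chi_i(B)$. Then $C_1-C_2\subseteq[-\alpha,\alpha]$. Since $2\alpha<1$, Raikov's inequality gives $\lambda(C_1)+\lambda(C_2)\le2\alpha$. Applying Lemma~\ref{lem:transfer} to the closed set $C_1\times C_2\subseteq\T^2$, we obtain
\[
 d^*(B) \> \le \> \lambda(C_1)\lambda(C_2) \> \le \> \alpha^2 .
\]

Suppose now that $G$ has finite exponent. For some prime $p$, infinitely many cyclic summands of $G$ are $p$-groups. So for every $n$ there is a surjective homomorphism $(\pi_1,\pi_2)\colon G\to\F_p^n\times\F_p^n$. The set $A=\{(x,y):\pi_1(x)=\pi_2(y)\}$ is a subgroup of density $p^{-n}$. If $B\times B\subseteq A-A=A$, then $\pi_1$ and $\pi_2$ are both constant on $B$, and so $d^*(B)\le p^{-2n}$.
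\end{proof}

\section{Sumsets and quotients of even order}\label{sec:even}

In this section we prove the upper bounds in parts (i) and (ii) of Theorem~\ref{thm:sumsets}. We begin with an exact result. It is an abelian version of the example $\{1,i,j,k\}\subseteq Q_8$ in \cite[Section~1]{BRM26}.

\begin{lemma}\label{lem:four}
If $(\Z/4\Z)^n$ is a quotient of $G$, then $\beta_G(2^{-n})=4^{-n}$.
\end{lemma}

\begin{proof}
Let $A$ be the preimage of $\{0,1\}^n$, so that no coordinate of the image of an element of $A-A$ is equal to $2$. The only nonempty subsets of $\Z/4\Z$ whose sumset avoids $2$ are $\{0\}$ and $\{2\}$. Hence, if $B+B\subseteq A-A$, the image of $B$ has at most one point, and $d^*(B)\le4^{-n}$. The opposite inequality is \eqref{eq:BRM}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sumsets}(i)]
Choose $j\ge0$ with $\alpha\le2^{-j}<2\alpha$. Since $G/2G$ is infinite, there is a surjective homomorphism $G\to\F_2^j$. Let $A$ be its kernel. If $B+B\subseteq A-A=A$, then $B$ lies in one coset of $A$, and $d^*(B)<2\alpha$.
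\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumsets}(ii)]
We can assume $\alpha\le1/8$. As before, for every $j$ there is a surjective homomorphism $\pi\colon G\to\F_2^j$.

Suppose first that $G$ has infinite exponent. Choose $m=2^j$ with $\alpha\le1/(4m)<2\alpha$, and let $\chi\colon G\to\T$ have dense image. No nonzero multiple of $\chi$ factors through $\pi$, so $(\chi,\pi)$ has dense image in $\T\times\F_2^j$. Enumerate $\F_2^j=\{v_1,\ldots,v_m\}$, and let $A$ be the preimage of
\[
 U \> = \> \bigcup_{a=1}^m\Bigl(\frac am,\ \frac am+\frac1{4m}\Bigr)\times\{v_a\}.
\]
Then $d^*(A)\ge\lambda(U)=1/(4m)\ge\alpha$. For $(\theta,v)\in U-U$ we have
\begin{equation}\label{eq:iff}
 v=0\quad\Longleftrightarrow\quad\|\theta\|<\frac1{4m},
\end{equation}
because each condition says that the two points of $U$ have the same index $a$.

Let $B+B\subseteq A-A$ and $b\in B$. Since $\pi(2b)=0$, \eqref{eq:iff} gives $\|2\chi(b)\|<1/(4m)$. So $\chi(b)$ is at distance less than $1/(8m)$ from $0$ or from $1/2$, and this splits $B$ into two classes. If $b,b'$ belong to the same class, then $\|\chi(b+b')\|<1/(4m)$, and \eqref{eq:iff} gives $\pi(b)=\pi(b')$. By Lemma~\ref{lem:transfer},
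\[
 d^*(B) \> \le \> 2\cdot\frac1{4m}\cdot\frac1m \> < \> 32\alpha^2 .
\]

Suppose now that $G$ has finite exponent. Since $2G$ is infinite, some prime power $p^e\ge3$ is the order of infinitely many cyclic summands. Choose $j$ with $\alpha\le2^{-j}<2\alpha$. If $p=2$, then Lemma~\ref{lem:four} gives $\beta_G(\alpha)\le4^{-j}<4\alpha^2$.

If $p$ is odd, choose $n\ge0$ with $p^n\le2^j<p^{n+1}$. Then $G$ maps onto $\F_p^n\times\F_2^j$. Let $U$ be the graph of an injective map $\F_p^n\to\F_2^j$, and let $A$ be the preimage of $U$, which has density $2^{-j}$. An element $(z,v)$ of $U-U$ satisfies $z=0$ if and only if $v=0$. Let $B+B\subseteq A-A$, and let $(z,v)$ and $(z',v')$ be in the image of $B$. Doubling gives $z=z'=0$, and adding then gives $v=v'$. Hence $d^*(B)\le p^{-n}2^{-j}<4p\alpha^2$.
\end{proof}

\section{Sumsets and Sidon sets}\label{sec:sidon}

Part (iii) of Theorem~\ref{thm:sumsets} comes from the following finite statement.

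\begin{proposition}\label{prop:finite}
Let $q$ be an odd prime power. There is a set $A_0\subseteq\F_q^2$ with $|A_0|\ge q/2$ such that every $B\subseteq\F_q^2$ with $B+B\subseteq A_0-A_0$ satisfies $|B|\ll\log^6q$.
\end{proposition}

A dense random subset of a finite abelian group contains no large sumset; see Green \cite{Gre05} for sharp results of this kind. Here only the elements of $A_0$ can be chosen independently. So we have to show that a large sumset in $A_0-A_0$ always involves many of them.

We work inside the parabola $S=\{(x,x^2):x\in\F_q\}$, which goes back to Erd\H{o}s and Tur\'an \cite{ET41}. It is a \emph{Sidon set}: a nonzero element of $\F_q^2$ has at most one representation $s-s'$ with $s,s'\in S$. Indeed, if $x\ne y$, then $x-y$ and $x^2-y^2$ determine $x$ and $y$. It follows that every element has at most two ordered representations $s+s'$.

The next lemma is due to Alon, Jiang, Miller and Pritikin \cite{AJMP03}, following Babai \cite{Bab85}. We include the short proof.

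\begin{lemma}[Rainbow cliques]\label{lem:rainbow}
Colour the edges of the complete graph on $n$ vertices so that at most $\Delta\ge1$ edges of each colour meet each vertex. If $n\ge24\Delta m^3$, then there are $m$ vertices spanning $\binom m2$ different colours.
\end{lemma}

\begin{proof}
There are at most $\Delta n^2$ pairs of adjacent edges of the same colour, and at most $\Delta n^3$ pairs of disjoint edges of the same colour. In a random set of $2m$ vertices, the expected number of such pairs is at most
\[
 \Delta n^2\Bigl(\frac{2m}n\Bigr)^3+\Delta n^3\Bigl(\frac{2m}n\Bigr)^4 \> \le \> \frac{24\Delta m^4}n \> \le \> m .
\]
Take a set containing at most $m$ pairs, and delete one vertex for each of them.
\end{proof}

If $b+b'$ is a nonzero element of $S-S$, let $x(b,b')$ and $y(b,b')$ be the unique elements of $S$ such that
\[
 b+b' \> = \> x(b,b')-y(b,b').
\]
We call $D\subseteq\F_q^2$ \emph{rich} if $x$ and $y$ are defined on all the two-element subsets of $D$, and at least one of these two functions is injective there.

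\begin{lemma}\label{lem:rich}
If $B+B\subseteq S-S$ and $|B|\ge5000\,m^6$, then $B$ has a rich subset of size $m$.
\end{lemma}

\begin{proof}
Keep one element from each pair $\{b,-b\}$ contained in $B$. After this, distinct elements of $B$ have nonzero sum, and $k=|B|\ge2500\,m^6$. We view $x$ and $y$ as colourings of the edges of the complete graph on $B$.

Suppose first that $|B\cap(S-t)|\le\sqrt k$ for every $t\in\F_q^2$. Fix $b\in B$ and $s\in S$. If $y(b,b')=s$, then $b'\in S-(b+s)$. So the colouring $y$ satisfies the hypothesis of Lemma~\ref{lem:rainbow} with $n=k$ and $\Delta=\sqrt k$.

Otherwise, there is $t$ such that $B_1=B\cap(S-t)$ has more than $\sqrt k$ elements. Fix $b\in B_1$ and $s\in S$. If $b'\in B_1$ and $x(b,b')=s$, then
\[
 (b'+t)+y(b,b') \> = \> s-b+t
\]
is a representation of a fixed element as a sum of two elements of $S$. So there are at most two choices for $b'$. Since $|B_1|>50m^3$, the colouring $x$ on $B_1$ satisfies the hypothesis of Lemma~\ref{lem:rainbow} with $\Delta=2$.

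In both cases that lemma provides a rich subset of size $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $A_0$ contain each element of $S$ independently with probability $1/2$, and let $m=\lceil4\log_2q\rceil+3$. Let $D$ be a rich set of size $m$. If $D+D\subseteq A_0-A_0$, then by uniqueness of representations $A_0$ contains all the values of $x$ and $y$ on pairs from $D$. This has probability at most $2^{-\binom m2}$. So the probability that it happens for some rich $D$ of size $m$ is at most
\[
 q^{2m}\,2^{-\binom m2} \> \le \> 2^{-m} \> < \> \frac12 .
\]
By symmetry, $|A_0|\ge q/2$ with probability at least $1/2$. Hence there is a choice with $|A_0|\ge q/2$ for which no such $D$ exists. By Lemma~\ref{lem:rich}, every $B$ with $B+B\subseteq A_0-A_0$ then has fewer than $5000\,m^6$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumsets}(iii)]
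We can assume that $\alpha$ is small in terms of $G$.

Suppose first that $G$ has finite exponent. Since $G/2G$ is finite, there is an odd prime $p$ such that $G$ maps onto $\F_q^2$ for every power $q$ of $p$. Take the largest such $q$ with $q\le1/(2\alpha)$, and let $A$ be the preimage of the set $A_0$ from Proposition~\ref{prop:finite}. Then $d^*(A)\ge1/(2q)\ge\alpha$, and $B+B\subseteq A-A$ implies
\[
 d^*(B) \> \ll \> q^{-2}\log^6q \> \ll_G \> \alpha^2\log^6(2/\alpha).
\]

Suppose now that $G$ has infinite exponent, and let $\pi\colon G\to\T^2$ have dense image. Choose an odd prime $q$ with $1/(64\alpha)\le q\le1/(32\alpha)$. Identify $\F_q^2$ with the subgroup $Q=(\frac1q\Z/\Z)^2$ of $\T^2$, and let $Q'=(\frac1{2q}\Z/\Z)^2$. Let $A$ be the preimage of
\[
 U \> = \> A_0+\Bigl(0,\frac1{4q}\Bigr)^2 ,
\]
so that $d^*(A)\ge\lambda(U)\ge1/(32q)\ge\alpha$.

We use the sup metric on $\T^2$. Let $B+B\subseteq A-A$. For $b\in B$, the point $2\pi(b)$ is at distance less than $1/(4q)$ from $Q$. So $\pi(b)$ is at distance less than $1/(8q)$ from some $\rho(b)\in Q'$. For $b,b'\in B$, the point $\rho(b)+\rho(b')$ is then at distance less than $1/(2q)$ from $A_0-A_0$. Distinct points of $Q'$ are at least $1/(2q)$ apart, and hence
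\[
 \rho(B)+\rho(B) \> \subseteq \> A_0-A_0 \> \subseteq \> Q .
\]
Since $Q'\cong Q\times\F_2^2$, all the points of $\rho(B)$ have the same component in $\F_2^2$. Removing it gives a subset of $Q$ with the same size and the same sumset, so $|\rho(B)|\ll\log^6q$. Thus $\pi(B)$ is covered by $O(\log^6q)$ closed squares of side $1/(4q)$, and Lemma~\ref{lem:transfer} gives $d^*(B)\ll\alpha^2\log^6(2/\alpha)$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:transfer} holds, with the same proof, for any countable amenable group $\Gamma$. So if the abelianization $G$ of $\Gamma$ is infinite, all our upper bounds for $G$ apply to the inclusions $B\times B\subseteq AA^{-1}$ and $BB\subseteq AA^{-1}$ over $\Gamma$. For finitely generated nilpotent $\Gamma$, \cite{BRM26} finds $BB\subseteq AA^{-1}$ with $B$ of density $\gg_\Gamma\alpha^2$. If such a group is infinite then it maps onto $\Z$, so the exponent $2$ is optimal there as well.
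\end{remark}

\section{Lower bounds}\label{sec:lower}

Let $A\subseteq G$ with $d^*(A)\ge\alpha$, and fix a F{\o}lner sequence $F$. Take $Y$ as in Lemma~\ref{lem:corr}, and $c$ and $R$ as in \eqref{eq:c}. The standard choice for $B$, which comes from Bergelson's intersectivity argument \cite{Ber85}, is the set of all $g$ such that $T_gx$ and $T_{-g}x$ both lie in $Y$, for a suitable point $x$. We use a second point to recover some of the elements $g$ for which only one of the two conditions holds.

\begin{lemma}[Two base points]\label{lem:two}
There is a set $B\subseteq G$ with $B+B\subseteq R$ and
\[
 \dF(B) \> \ge \> M_g\bigl(c(2g)+2c(2g)(\alpha-c(2g))\bigr).
\]
\end{lemma}

\begin{proof}
Let $X_0$ be obtained from $X$ by removing the countably many null sets $T_g^{-1}Y\cap T_h^{-1}Y$ with $g-h\notin R$. Thus, for $x\in X_0$,
\begin{equation}\label{eq:return}
 T_gx,\,T_hx\in Y\quad\Longrightarrow\quad g-h\in R .
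\end{equation}
Let $n_x(g)=\mathbf 1_Y(T_gx)+\mathbf 1_Y(T_{-g}x)$. For $x,y\in X_0$, define
\[
 B_{x,y} \> = \> \{g:n_x(g)=2\}\ \cup\ \{g:n_x(g)=1\text{ and }n_y(g)=2\}.
\]

Let $g,h\in B_{x,y}$. If both belong to the second set, then $T_gy,T_{-h}y\in Y$, and $g+h\in R$ by \eqref{eq:return}. Otherwise we can assume $n_x(g)=2$. Since $n_x(h)\ge1$, there is a sign $\sigma$ with $T_{\sigma h}x\in Y$, and we also have $T_{-\sigma g}x\in Y$. So $\sigma(g+h)\in R$, and $g+h\in R$ by symmetry. This proves $B_{x,y}+B_{x,y}\subseteq R$.

Now choose $x$ and $y$ independently at random. We have $n_x(g)=2$ with probability $c(2g)$, and $n_x(g)=1$ with probability $2(\alpha-c(2g))$. Hence
\[
 \mathbb P(g\in B_{x,y}) \> = \> c(2g)+2c(2g)(\alpha-c(2g)).
\]
By the reverse Fatou lemma, the expectation of $\dF(B_{x,y})$ is at least the mean of this function, which exists by Lemma~\ref{lem:means}. So some pair $(x,y)$ has the required property.
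\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sumsets}(i)]
The elements $g$ with $2g=0$ form a subgroup of index $|2G|$, on which $c(2g)=\alpha$. Since $0\le c\le\alpha$, Lemma~\ref{lem:two} gives $\dF(B)\ge M_g\,c(2g)\ge\alpha/|2G|$.
\end{proof}

The extra term in Lemma~\ref{lem:two} is small only if $c(2g)$ is usually close to $0$ or to $\alpha$. In that case we use the popular returns instead.

\begin{proof}[Proof of Theorem~\ref{thm:improve}]
Let $E=\{g:c(g)>\alpha/2\}$. If $g,h\in E$, then each of $T_gY$ and $T_{-h}Y$ covers more than half of $Y$, so $c(g+h)>0$. Hence $E+E\subseteq R$. Let $B$ be the set from Lemma~\ref{lem:two}, and put
\[
 \delta \> = \> \max\{\dF(B),\dF(E)\}.
\]
Both $B+B$ and $E+E$ are contained in $A-A$, so it is enough to bound $\delta$ from below.

Let $\phi(t)=\max\{0,2t/\alpha-1\}$. Then $\phi(c(g))\le\mathbf 1_E(g)$, and Lemma~\ref{lem:means} gives
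\[
 M_g\,\phi(c(2g)) \> \le \> r\,M_g\,\phi(c(g)) \> \le \> r\delta .
\]
For $0\le t\le\alpha$ we have
\[
 2t(\alpha-t) \> \ge \> \alpha\min\{t,\alpha-t\} \> = \> \alpha t-\alpha^2\phi(t).
\]
Applying this with $t=c(2g)$, and using Lemmas~\ref{lem:two} and~\ref{lem:means}, we obtain
\begin{align*}
 \delta
 &\ge(1+\alpha)\,M_g\,c(2g)-\alpha^2M_g\,\phi(c(2g))\\
 &\ge(1+\alpha)\alpha^2-r\alpha^2\delta .
\end{align*}
Rearranging gives the stated bound, which exceeds $\alpha^2$ when $\alpha<1/r$.

The equality $\beta_{\Z^d}(2^{-d})=4^{-d}$ is a case of Lemma~\ref{lem:four}. The last assertion follows by taking $d=1$, and recalling that $\beta_\Z(\alpha)=1$ for $\alpha>1/2$.
\end{proof}

\end{document}
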